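\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\QP}{QP}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Inequalities for the quantum permanent]{Van der Waerden and Schrijver inequalities for the quantum permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The van der Waerden problem for the quantum permanent, due to Gurvits, asks whether $\QP(\rho)\geq n!/n^n$ for every separable doubly stochastic operator $\rho$ on $\C^n\otimes\C^n$. We improve the known general bound $e^{-n}$ to $\exp(-n+\tr(\rho^2)/128)$. We prove the conjectured inequality for $n=3$, and for every $n$ outside the range $1+c<\tr(\rho^2)<64\log n+128$, where $c>0$ is an absolute constant. Inside this range the problem remains open.
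\end{abstract}

\maketitle

\section{Introduction}

An operator $\rho$ on $\C^n\otimes\C^n$ is \emph{separable} if it can be written as
\begin{equation}\label{eq:sep}
\rho=\sum_{i=1}^m v_iv_i^*\otimes u_iu_i^*,\qquad v_i,u_i\in\C^n .
\end{equation}
It is \emph{doubly stochastic} if it is positive semidefinite and both of its partial traces equal the identity. The \emph{quantum permanent} of \eqref{eq:sep} is
\[
\QP(\rho)=\sum_{|S|=n}|\det V_S|^2\,|\det U_S|^2,
\]
where $V_S$ and $U_S$ are the matrices with columns $(v_i)_{i\in S}$ and $(u_i)_{i\in S}$. This number does not depend on the decomposition, and it extends to all Hermitian operators, see \eqref{eq:qk} below. It is the inner product of the coefficient vectors of the two polynomials $\det(\sum x_iv_iv_i^*)$ and $\det(\sum x_iu_iu_i^*)$.

The quantum permanent was introduced by Gurvits \cite{Gur04} in his work on Edmonds' problem and operator scaling. It includes the permanent of a non-negative matrix ($\rho$ diagonal), the mixed discriminant of positive semidefinite matrices ($\rho$ block diagonal) and the number of common bases of two regular matroids. Its value at the uniform operator $I/n$ is $n!/n^n$. The van der Waerden problem in this setting is to prove that
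\begin{equation}\label{eq:conj}
\QP(\rho)\geq \frac{n!}{n^n}\qquad\text{for every separable doubly stochastic }\rho .
\end{equation}
It goes back to \cite{Gur04}, and was recently posed again, in terms of determinantal polynomials, by Gurvits and Leake \cite[Question 1.9]{GL26}. The next statement collects the earlier results known to us.

\begin{theo}\label{thm:known}
Let $\rho$ be separable and doubly stochastic.
\begin{enumerate}
\item \cite{Ego81,Fal81,Gur06} Inequality \eqref{eq:conj} holds if $\rho$ is diagonal, and more generally if $\rho=\sum_a e_ae_a^*\otimes B_a$ for an orthonormal basis $(e_a)$.
\item \cite{Gur04} Inequality \eqref{eq:conj} holds for $n=2$.
\item \cite{AOG17} With $\alpha_i=|v_i|^2|u_i|^2$, one has
\begin{equation}\label{eq:AOG}
\QP(\rho)\geq\prod_{i=1}^m(1-\alpha_i)^{1-\alpha_i}\geq e^{-n}.
\end{equation}
\end{enumerate}
\end{theo}

The diagonal case is the theorem of Egorychev and Falikman, and the block diagonal case is due to Gurvits. In both cases one of the two polynomials is a product of linear forms, and the proofs rely on this. Point (3) is a special case of the inequality of Anari and Oveis Gharan for inner products of stable polynomials; see also \cite{SV17,GL21}. It extends Schrijver's bound \cite{Sch98} for perfect matchings of regular bipartite graphs. The product in \eqref{eq:AOG} is at most $\exp(-n+\sum\alpha_i^2)$, so it gains over $e^{-n}$ only when the decomposition has heavy terms.

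\medskip
\textbf{Notations.} We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\preceq$ for the order on Hermitian operators. Let $\cA_k$ be the orthogonal projection of $(\C^n)^{\otimes k}$ onto the antisymmetric tensors. Identifying $(\C^n\otimes\C^n)^{\otimes k}$ with $(\C^n)^{\otimes k}\otimes(\C^n)^{\otimes k}$, we set, for $\rho$ Hermitian and $0\le k\le n$,
\begin{equation}\label{eq:qk}
q_k(\rho)=k!\,\tr\big(\rho^{\otimes k}(\cA_k\otimes\cA_k)\big),\qquad \QP(\rho)=q_n(\rho).
\end{equation}
For $\rho$ as in \eqref{eq:sep}, expanding the tensor power gives
\[
q_k(\rho)=\sum_{|S|=k}\det(V_S^*V_S)\det(U_S^*U_S).
\]
If $\rho$ is moreover doubly stochastic, then $u_iu_i^*\preceq|u_i|^2I$ yields $\rho\preceq I$. Since $\tr\rho=n$, it follows that
\[
1\leq\tr(\rho^2)=1+\|\rho-I/n\|^2\leq n .
\]

Our first result is a Schrijver-type inequality in which $\sum\alpha_i^2$ is replaced by $\tr(\rho^2)$.

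\begin{theo}\label{thm:main}
For every separable doubly stochastic $\rho$,
\[
\QP(\rho)\geq\exp\Big(-n+\frac{\tr(\rho^2)}{128}\Big).
\]
\end{theo}

One always has $\sum\alpha_i^2\le\tr(\rho^2)$. Section \ref{sec:examples} gives an operator with $\tr(\rho^2)>n/4$ for which $\sum\alpha_i^2\le2$ in every decomposition. From $n!\le e\sqrt n\,(n/e)^n$ and $\tr(\rho^2)\ge n^2/\operatorname{rank}\rho$, we obtain the following.

\begin{coro}\label{cor:far}
Inequality \eqref{eq:conj} holds if $\tr(\rho^2)\geq 64\log n+128$. In particular, it holds if the rank of $\rho$ is at most $n^2/(64\log n+128)$.
\end{coro}

After mixing with a fixed proportion of the uniform operator, the conjectured order of magnitude is always reached, and the threshold no longer depends on $n$.

\begin{theo}\label{thm:noise}
For every separable doubly stochastic $\rho$ and every $0<\delta\le1/4$,
\[
\QP\Big((1-\delta)\rho+\delta\,\frac In\Big)\geq\frac{\sqrt\delta}{17}\,\exp\Big(\frac{\tr(\rho^2)}{128}\Big)\,\frac{n!}{n^n}.
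\]
\end{theo}

At the other end of the range of $\tr(\rho^2)$, we prove \eqref{eq:conj} in a ball whose radius does not depend on the dimension. Separability is not needed there.

\begin{theo}\label{thm:local}
There is an absolute constant $c>0$ such that, for all $n$ and all doubly stochastic $\rho$ with $\tr(\rho^2)\le1+c$,
\[
\QP(\rho)\geq\frac{n!}{n^n}\Big(1+\frac14\|\rho-I/n\|^2\Big).
\]
\end{theo}

Finally, we solve the problem in dimension three. Recall that the partial transpose of a separable operator is positive semidefinite.

\begin{theo}\label{thm:three}
Let $n=3$, and let $\rho$ be doubly stochastic with positive semidefinite partial transpose. Then
\[
\QP(\rho)\geq\frac{3!}{3^3}\Big(1+\frac1{12}\|\rho-I/3\|^2\Big).
\]
In particular \eqref{eq:conj} holds for $n=3$, with equality only at $I/3$.
\end{theo}

\begin{remark}
These results do not settle \eqref{eq:conj} in full. They show that a counterexample would have $n\ge4$ and $1+c<\tr(\rho^2)<64\log n+128$.
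\end{remark}

\textbf{Outline.} In Section \ref{sec:rep}, we express $n+\log\QP(\rho)$ through an integral of covariances, which are non-negative by real stability. Section \ref{sec:second} contains a second identity for these covariances, from which Theorems \ref{thm:main} and \ref{thm:noise} follow. Theorem \ref{thm:local} is proved in Section \ref{sec:local} by expanding around $I/n$, and Theorem \ref{thm:three} in Section \ref{sec:three}. We comment on the remaining range in Section \ref{sec:comments} and give examples in Section \ref{sec:examples}.

\section{A covariance representation of the quantum permanent}\label{sec:rep}

We introduce a random subset of the terms of \eqref{eq:sep}. For diagonal $\rho$ it is the monomer-dimer model of Heilmann and Lieb \cite{HL72}. The idea of integrating a correlation inequality over the density of this model is that of Csikv\'ari \cite{Csi16}, who used it for vertex-transitive bipartite graphs.

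\subsection{A pair of random projections}\label{subsec:random}
Fix arbitrary vectors $(v_i,u_i)_{1\le i\le m}$. For $n\times n$ matrices $A$ and $B$, let
\[
Z(A,B)=\sum_{S\subset\{1,\dots,m\}}\det(V_S^*AV_S)\det(U_S^*BU_S).
\]
Let $S$ be a random set with law proportional to $w(S)=\det(V_S^*V_S)\det(U_S^*U_S)$. Denote by $\Pi=\Pi_S$ and $\Pi'=\Pi'_S$ the orthogonal projections onto the spans of $(v_i)_{i\in S}$ and $(u_i)_{i\in S}$, and set
\[
P=I-\Pi,\qquad Q=I-\Pi'.
\]
For $W$ Hermitian, we have
\begin{equation}\label{eq:mgf}
\frac{Z(I,I+xW)}{Z(I,I)}=\E\det(I+x\,\Pi'W\Pi'),
\end{equation}
and similarly in the first variable.

\subsection{Two covariance inequalities}
A real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use the following standard facts; see \cite{LS81,BBL09,Wag11}, and \cite{Gur09} for the last one.

\begin{theo}\label{thm:stable}
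\begin{enumerate}
\item If $H$ is Hermitian and $H_j\succeq0$, then $\det(H+\sum z_jH_j)$ and $\det(H-\sum z_jH_j)$ are stable or zero.
\item The class of polynomials that are stable or zero is closed under products, under the operators $1-\partial_{z_j}\partial_{z_l}$, and under giving a real value to a variable.
\item If $a+bx+cy+dxy$ is stable, then $bc\geq ad$.
\item A stable polynomial with non-negative coefficients is log-concave on the positive orthant.
\end{enumerate}
\end{theo}

\begin{lem}\label{lem:cov}
For all vectors $v,u$ and every Hermitian matrix $W$,
\begin{equation}\label{eq:cov}
\Cov(v^*\Pi v,\,u^*\Pi'u)\geq0\qquad\text{and}\qquad \Var\big(\tr(W\Pi')\big)\le\E\|\Pi'W\Pi'\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Consider the polynomial in two matrix variables
\[
F(X,Y)=\prod_{i}(1-\partial_{x_i}\partial_{y_i})\Big[\det\Big(X+\sum_i x_iv_iv_i^*\Big)\det\Big(Y-\sum_i y_iu_iu_i^*\Big)\Big]_{x=y=0}.
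\]
By the Cauchy--Binet formula, $F(X,Y)=\det X\det Y\,Z(X^{-1},Y^{-1})$ for invertible $X,Y$. By Theorem \ref{thm:stable}(1) and (2), if $X,Y$ are Hermitian and $H,K\succeq0$, then $(x,y)\mapsto F(X+xH,Y-yK)$ is stable or zero.

Adding a vector $v$ to the family $(v_i)_{i\in S}$ multiplies its Gram determinant by $|P_Sv|^2$. Hence
\[
F(I+xvv^*,I-yuu^*)=Z(I,I)\;\E\big[(1+x|Pv|^2)(1-y|Qu|^2)\big].
\]
Theorem \ref{thm:stable}(3) gives $\Cov(|Pv|^2,|Qu|^2)\ge0$, which is the first inequality.

Now let $B$ be a matrix whose imaginary part $(B-B^*)/2\mathrm i$ is positive definite. Then $B^{-1}=Y-\mathrm iK$ with $Y$ Hermitian and $K\succ0$. The coefficient of $y^n$ in $F(I,Y-yK)$ is $(-1)^n\det K\neq0$, so this polynomial in $y$ is stable. Evaluating it at $y=\mathrm i$, we get
\begin{equation}\label{eq:nozero}
Z(I,B)\neq0 .
\end{equation}
Thus, for small $\eta>0$, the polynomial $(b,b')\mapsto Z\big(I,b(I+\eta W)+b'(I-\eta W)\big)$ is stable. Its coefficients are non-negative, so $x\mapsto\log Z(I,I+xW)$ is concave near $0$. By \eqref{eq:mgf}, its second derivative at $0$ is $\Var(\tr(W\Pi'))-\E\|\Pi'W\Pi'\|^2$.
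\end{proof}

\subsection{An integration by parts formula}
\begin{lem}\label{lem:ibp}
For every real function $f$ on the set of projections,
\begin{equation}\label{eq:ibp}
\E\big[f(\Pi')\,\Pi\big]=\E\sum_{i:\,Qu_i\neq0}|Qu_i|^2\,f\Big(\Pi'+\frac{Qu_iu_i^*Q}{|Qu_i|^2}\Big)\,v_iv_i^*P .
\end{equation}
\end{lem}

\begin{proof}
If $w(S)>0$, then
\[
\Pi_S=\sum_{i\in S}\frac{v_iv_i^*P_{S\setminus i}}{|P_{S\setminus i}v_i|^2},
\]
because both sides fix each $v_j$ with $j\in S$ and vanish on the orthogonal complement of these vectors. Moreover $w(S)=w(S\setminus i)\,|P_{S\setminus i}v_i|^2\,|Q_{S\setminus i}u_i|^2$ for $i\in S$. Multiply the display by $w(S)f(\Pi'_S)$, sum over $S$, and take $R=S\setminus i$ as the new summation variable. We obtain \eqref{eq:ibp} with the right-hand side restricted to the indices such that $P_Rv_i\ne0$. The other indices contribute zero, since $v_i^*P_R=0$ for them.
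\end{proof}

\subsection{The representation}\label{subsec:rep}
Let now $\rho$ be separable and doubly stochastic. The inequalities to be proved are continuous in $\rho$, so we may replace $\rho$ by $(1-n\eta)\rho+\eta I$ with $\eta>0$ small. We therefore assume that \eqref{eq:sep} contains the $n^2$ terms $\eta\, e_ae_a^*\otimes e_be_b^*$. For $0\le s\le1$, we write $t=1-s$ and define
\[
\psi(s)=\inf_{A,B\succ0}\big\{\log Z(A,B)-s\log\det A-s\log\det B\big\}.
\]

\begin{lem}\label{lem:psi}
The function $\psi$ is concave and continuous on $[0,1]$, with $\psi(0)=0$ and $\psi(1)=\log\QP(\rho)$. For $0<s<1$ the infimum is attained.
\end{lem}

\begin{proof}
Let $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$ be the logarithms of the eigenvalues of $A$ and $B$, and let $z_j=a_j+b_j$. Keeping only the $n^2$ special terms,
\begin{equation}\label{eq:coercive}
Z(A,B)\geq\sum_k\eta^kq_k(A\otimes B)\geq\eta^n\max_{0\le k\le n}e^{z_1+\dots+z_k}.
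\end{equation}
In the same way $\QP(\rho)>0$. We have $Z(A,B)\ge\max\{1,\QP(\rho)\det A\det B\}$. Taking $A=\lambda I$ and $B=I$, with $\lambda\to0$ or $\lambda\to\infty$, gives the values at the endpoints. As an infimum of affine functions, $\psi$ is concave and upper semicontinuous. Being finite on $[0,1]$, it is continuous.

By \eqref{eq:coercive}, the function to be minimized is at least $n\log\eta+\min(s,t)\sum|z_j|$. On a sublevel set the $z_j$ are thus bounded, and so are $a_1-a_n$ and $b_1-b_n$, whose sum is $z_1-z_n$. The function is invariant under $(A,B)\mapsto(\lambda A,B/\lambda)$. After normalizing $\det A=1$, its sublevel sets are compact.
\end{proof}

Fix $0<s<1$ and a minimizer $(A,B)$. Until the end of Section \ref{subsec:identity}, we replace $v_i,u_i$ by $A^{1/2}v_i,B^{1/2}u_i$ and keep the notation of Section \ref{subsec:random} for the new vectors. By \eqref{eq:mgf}, the first order conditions at the minimizer read
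\begin{equation}\label{eq:centered}
\E\,\Pi=\E\,\Pi'=sI .
\end{equation}
We set
\[
\Gamma=\frac{t^2}{s}\,A\otimes B,\qquad \sigma=\sum_iv_iv_i^*\otimes u_iu_i^*=\frac{s}{t^2}\,\Gamma^{1/2}\rho\,\Gamma^{1/2},
\]
and
\[
\gamma(s)=\sum_i\Cov(v_i^*\Pi v_i,\,u_i^*\Pi'u_i),\qquad \ve(s)=\tr\big(\rho\,(\Gamma-I-\log\Gamma)\big).
\]
Both quantities are non-negative, the first one by Lemma \ref{lem:cov}.

\begin{prop}\label{prop:rep}
For almost every $s\in(0,1)$,
\begin{equation}\label{eq:psiprime}
\psi'(s)=n\log\frac{t^2}{s}+\frac{\gamma(s)}{s}+\ve(s).
\end{equation}
Consequently,
\begin{equation}\label{eq:rep}
\log\QP(\rho)=-n+\int_0^1\Big(\frac{\gamma(s)}{s}+\ve(s)\Big)ds .
\end{equation}
\end{prop}

\begin{proof}
Take $f=1$ in \eqref{eq:ibp} and compute the trace. With \eqref{eq:centered}, this gives
\[
sn=\E\sum_i|Pv_i|^2|Qu_i|^2=t^2\tr\sigma+\gamma(s),
\]
that is, $\tr(\rho\Gamma)=n-\gamma(s)/s$. Since $\rho$ is doubly stochastic,
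\[
\tr(\rho\log\Gamma)=n\log(t^2/s)+\log\det A+\log\det B .
\]
At a point of differentiability, $\psi'(s)=-\log\det A-\log\det B$. These three equalities give \eqref{eq:psiprime}. Finally, $\int_0^1\log(t^2/s)\,ds=-1$.
\end{proof}

\section{A second covariance identity}\label{sec:second}

The sign of the integrand in \eqref{eq:rep} already recovers the bound $e^{-n}$. To go further, we integrate by parts once more, this time in the covariance $\gamma(s)$ itself.

\subsection{The identity}\label{subsec:identity}
Define
\[
T(W)=\sum_i(u_i^*Wu_i)\,v_iv_i^*,\qquad D=T(\Pi'-sI),\qquad G=\E[D\,\Pi].
\]
The random matrix $D$ is Hermitian and centered, and $\tr G=\gamma(s)$.

\begin{lem}\label{lem:second}
One has
\begin{equation}\label{eq:second}
\gamma(s)=t\,\E\big\|(I\otimes Q)\,\sigma\,(P\otimes Q)\big\|^2-t\,\E\|DP\|^2+\|G\|^2 .
\end{equation}
In particular, $\gamma(s)\geq t(1-4s)\|\sigma\|^2$.
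\end{lem}

\begin{proof}
Let $M=T(I)$, so that $T(Q)=tM-D$. Note that $\E[DP]=-G$. Formula \eqref{eq:ibp} with $f=1$ reads
\[
sI=\E[T(Q)P]=t^2M+G .
\]
Hence $G$ is Hermitian, and $\E[PD]=-G$ as well.

Next, apply \eqref{eq:ibp} to $f(\Pi')=u_j^*(\Pi'-sI)u_j$, multiply on the left by $v_jv_j^*$, take the trace and sum over $j$. We get
\[
\gamma(s)=\E\tr\big(D\,T(Q)P\big)+\E\sum_{i,j}|u_j^*Qu_i|^2\tr(v_jv_j^*v_iv_i^*P).
\]
The double sum equals $\tr\big(\sigma(I\otimes Q)\sigma(P\otimes Q)\big)=\|(I\otimes Q)\sigma(P\otimes Q)\|^2$. The first term equals
\[
-t\tr(MG)-\E\|DP\|^2=-\frac st\,\gamma(s)+\frac1t\|G\|^2-\E\|DP\|^2 .
\]
Since $1+s/t=1/t$, this proves \eqref{eq:second}.

Left multiplication by $I\otimes Q$, right multiplication by $P\otimes I$ and right multiplication by $I\otimes Q$ are three commuting orthogonal projections $L_1,L_2,L_3$ for the Hilbert--Schmidt product. Thus $1-L_1L_2L_3\preceq\sum_l(1-L_l)$. By \eqref{eq:centered}, $\E\|(1-L_l)\sigma\|^2=s\|\sigma\|^2$ for each $l$, so that
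\[
\E\|(I\otimes Q)\sigma(P\otimes Q)\|^2\geq(1-3s)\|\sigma\|^2 .
\]
Let $(H_\alpha)$ be an orthonormal basis of the Hermitian $n\times n$ matrices and write $\sigma=\sum H_\alpha\otimes W_\alpha$, with $W_\alpha$ Hermitian. Then $D=\sum\tr\big(W_\alpha(\Pi'-sI)\big)H_\alpha$. By the second inequality in \eqref{eq:cov},
\[
\E\|DP\|^2\le\sum_\alpha\Var\big(\tr(W_\alpha\Pi')\big)\le\sum_\alpha\E\tr(W_\alpha^2\Pi')=s\|\sigma\|^2 .
\]
Inserting the last two bounds into \eqref{eq:second} ends the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:noise}}
Lemma \ref{lem:second} involves the rescaled operator $\sigma$. The term $\ve(s)$ allows us to return to $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<s<1/4$ and $\theta=s(1-4s)\le1/16$. Denote by $g_a$ the eigenvalues of $\Gamma$ and by $\rho_{ab}$ the entries of $\rho$ in a corresponding orthonormal eigenbasis. Since $g_ag_b\ge1+\log g_a+\log g_b$, Lemma \ref{lem:second} gives
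\[
\frac{\gamma(s)}{s}\geq\frac{\theta}{t^3}\tr(\rho\Gamma\rho\Gamma)\geq\theta\sum_{a,b}|\rho_{ab}|^2g_ag_b\geq\theta\tr\big(\rho^2(I+2\log\Gamma)\big).
\]
From $\rho^2\preceq\rho$ we get $\ve(s)\geq\tr\big(\rho^2(\Gamma-I-\log\Gamma)\big)$. The function
\[
g\mapsto\theta(1+2\log g)+g-1-\log g
\]
is minimal at $g=1-2\theta$, where it takes the value
\[
-\theta-(1-2\theta)\log(1-2\theta)\geq\theta-4\theta^2\geq\tfrac34\theta .
\]
Therefore
\begin{equation}\label{eq:gain}
\int_0^{1/4}\Big(\frac{\gamma(s)}{s}+\ve(s)\Big)ds\geq\frac34\tr(\rho^2)\int_0^{1/4}s(1-4s)\,ds=\frac{\tr(\rho^2)}{128}.
\end{equation}
The integrand is non-negative on $(1/4,1)$, and the theorem follows from \eqref{eq:rep}.
\end{proof}

The next formula will also be used in Section \ref{sec:local}.

\begin{lem}\label{lem:shift}
For $X$ Hermitian and $a$ real, $\QP(X+aI)=\sum_{k=0}^n(n-k)!\,a^{n-k}q_k(X)$.
\end{lem}

\begin{proof}
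The partial trace of $\cA_n$ over $n-k$ factors is $\binom nk^{-1}\cA_k$. Expanding $(X+aI)^{\otimes n}$ in \eqref{eq:qk}, the coefficient of $a^{n-k}q_k(X)$ is $n!\binom nk\binom nk^{-2}/k!=(n-k)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
We keep the assumption on $\rho$ made in Section \ref{subsec:rep}. Let $0<k<n$, $h=n-k$ and $s=k/n$. Denote by $J(s)$ the integral in \eqref{eq:rep} restricted to $(0,s)$. Integrating \eqref{eq:psiprime},
\[
\psi(s)=-n(2t\log t+s\log s+s)+J(s).
\]
By \eqref{eq:nozero}, the polynomial $Z(I,\lambda I)=\sum_jq_j(\rho)\lambda^j$ has only real roots. For $\lambda>0$, its normalized terms therefore form the law of a sum of $n$ independent Bernoulli variables. Choose $\lambda$ so that the mean is $k$. By a theorem of Hoeffding \cite{Hoe56}, such a sum equals $k$ with probability at least $\binom nks^kt^h$. Since $\lambda^{-k}Z(I,\lambda I)\geq e^{\psi(s)}$, we obtain
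\begin{equation}\label{eq:qklower}
q_k(\rho)\geq\binom nk\Big(\frac nh\Big)^he^{-k+J(k/n)} .
\end{equation}
This also holds for $k=0$ and, by \eqref{eq:rep}, for $k=n$, if powers with exponent $h=0$ are read as $1$.

Let $H$ be a binomial variable with parameters $n$ and $\delta$. Lemma \ref{lem:shift} and \eqref{eq:qklower} give
\[
\QP\Big((1-\delta)\rho+\delta\,\frac In\Big)\geq e^{-n}\,\E\Big[\frac{H!\,e^H}{H^H}\,e^{J(1-H/n)}\Big].
\]
A median of $H$ is at least $\lfloor\delta n\rfloor$, and $H>3n/4$ has probability at most $1/3$ by Markov's inequality. So $\lfloor\delta n\rfloor\le H\le3n/4$ with probability at least $1/6$. On this event,
\[
\frac{H!\,e^H}{H^H}\ge\sqrt{H+1}\ge\sqrt{\delta n}
\]
and $J(1-H/n)\geq\tr(\rho^2)/128$ by \eqref{eq:gain}. We conclude with $n!/n^n\le e\sqrt n\,e^{-n}$ and $6e<17$.
\end{proof}

\section{The expansion around the uniform operator}\label{sec:local}

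Let $\rho$ be doubly stochastic and $X=\rho-I/n$. Both partial traces of $X$ vanish. By Lemma \ref{lem:shift},
\begin{equation}\label{eq:expansion}
\frac{n^n}{n!}\QP(\rho)=\sum_{k=0}^n\beta_k\,q_k(X),\qquad\beta_k=\frac{n^k(n-k)!}{n!}.
\end{equation}
Here $1\le\beta_k\le e^k$, because $n!/(n-k)!\geq(n!)^{k/n}\geq(n/e)^k$. Writing $\cA_k$ as a signed average of permutation operators, we have
\[
q_k(X)=\frac1{k!}\sum_{\pi,\pi'}\sgn(\pi\pi')\tr\big(X^{\otimes k}(\pi\otimes\pi')\big).
\]
A term vanishes as soon as $\pi$ or $\pi'$ has a fixed point. If $\widetilde X$ denotes the partial transpose of $X$, it follows that
\begin{equation}\label{eq:low}
q_0(X)=1,\quad q_1(X)=0,\quad q_2(X)=\tfrac12\|X\|^2,\quad q_3(X)=\tfrac13\big(\tr X^3+\tr\widetilde X^3\big).
\end{equation}
The higher terms are controlled as follows.

\begin{prop}\label{prop:qk}
There is an absolute constant $C_0$ such that $|q_k(X)|\le(C_0\|X\|)^k$ for all $k\le n$ and every Hermitian $X$ whose two partial traces vanish.
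\end{prop}

\subsection{A bound for fermionic operators}
Let $(a_i)$ be a finite family of annihilation operators on a fermionic Fock space with vacuum $\Omega$. Thus
\[
a_ia_j+a_ja_i=0,\qquad a_ia_j^*+a_j^*a_i=\delta_{ij},\qquad a_i\Omega=0 .
\]
Let $\cF_N$ be the subspace on which $\sum a_i^*a_i\le N$. A \emph{Wick operator} of degree $r$ with kernel $\kappa$ is an operator
\[
W=\sum\kappa(i_1,\dots,i_r)\,a_{i_1}^*\cdots a_{i_p}^*a_{i_{p+1}}\cdots a_{i_r},\qquad 0\le p\le r .
\]
We write $\|\kappa\|$ for the $\ell^2$ norm of the kernel. Estimates of the next kind, and the use of an anticommutator in odd degree, come from the study of reduced density matrices \cite{Yan62,Bel62,Chr24}.

\begin{lem}\label{lem:wick}
There is an absolute constant $C$ such that, for $r\le4$ and every unit vector $\phi\in\cF_N$,
\[
|W\phi|\le C(N+1)^{\lfloor r/2\rfloor/2}\|\kappa\| .
\]
\end{lem}

\begin{proof}
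The case $r=0$ is trivial. For $r=1$, one has $W^*W+WW^*=\|\kappa\|^2$.

We show that the bound in an even degree $r$ follows from the bound in degree $r-1$. If $p\ge1$, write $W=\sum a_i^*W_i$, where $W_i$ has kernel $\kappa(i,\cdot)$. For a unit vector $\chi\in\cF_{N+4}$,
\[
|\langle\chi,W\phi\rangle|^2\le\sum_i|a_i\chi|^2\sum_i|W_i\phi|^2\le(N+4)\sum_i|W_i\phi|^2,
\]
which gives the claim since $W\phi\in\cF_{N+4}$. If $p=0$, then $W$ preserves $\cF_N$, and we apply the previous case to $W^*$. In particular the lemma holds for $r=2$, and only $r=3$ remains.

For $r=3$, we use $|W\phi|^2\le\langle\phi,(W^*W+WW^*)\phi\rangle$ and expand both products by Wick's theorem. Since the degree is odd, the two terms without contraction cancel. The number of other terms is bounded. Those with two or three contractions are Wick operators of degree $2$ or $0$, and their kernels have norm at most $\|\kappa\|^2$ by the Cauchy--Schwarz inequality.

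A term with one contraction has the form $\pm\sum_i{:}R_iR_i'{:}$, where the colons denote normal ordering and $R_i,R_i'$ are Wick operators of degree $2$. Their kernels $\kappa_i,\kappa_i'$ are slices of $\kappa$ or $\bar\kappa$, so that $\sum_i\|\kappa_i\|\|\kappa_i'\|\le\|\kappa\|^2$. By Wick's theorem again, ${:}R_iR_i'{:}$ differs from the product $R_iR_i'$ by a bounded number of Wick operators of degree $2$ or $0$, with kernels of norm at most $\|\kappa_i\|\|\kappa'_i\|$. The case $r=2$ now bounds every term on $\cF_N$ by a constant times $(N+1)\|\kappa\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
\begin{proof}[Proof of Proposition \ref{prop:qk}]
Take $4n$ annihilation operators $c_a,d_a,c_a',d_a'$, with $1\le a\le n$. Set
\[
\xi_a=c_a+d_a^*,\qquad\zeta_a=d_a-c_a^*,
\]
and define $\xi_a',\zeta_a'$ in the same way. Any two of these $4n$ operators anticommute. Therefore
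\[
\Big\langle\Omega,\prod_{j=1}^k\zeta_{a_j}\xi_{b_j}\,\Omega\Big\rangle
=\langle d_{a_1}^*\cdots d_{a_k}^*\Omega,\;d_{b_1}^*\cdots d_{b_k}^*\Omega\rangle=\det(\delta_{a_ib_j})_{i,j\le k},
\]
which is $k!$ times the corresponding entry of $\cA_k$. The same holds for the primed operators, and the vacuum expectation factorizes between the two families. Hence the operator
\[
K=\sum_{a,b,a',b'}X_{(a,a'),(b,b')}\;\zeta_a\xi_b\,\zeta'_{a'}\xi'_{b'}
\]
satisfies $\langle\Omega,K^k\Omega\rangle=k!\,q_k(X)$. Now
\[
\zeta_a\xi_b=\delta_{ab}+d_ac_b-d_b^*d_a-c_a^*c_b-c_a^*d_b^* .
\]
The terms $\delta_{ab}$ and $\delta_{a'b'}$ do not contribute to $K$, because the partial traces of $X$ vanish. So $K$ is a sum of $16$ Wick operators of degree $4$, each with a kernel of norm $\|X\|$. Since $K^j\Omega\in\cF_{4j}$, Lemma \ref{lem:wick} gives
\[
|K^k\Omega|\le\prod_{j=0}^{k-1}16\,C(4j+1)\|X\|\le k!\,(64\,C\|X\|)^k .\qedhere
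\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume $n\geq2$. By \eqref{eq:expansion}, \eqref{eq:low} and Proposition \ref{prop:qk},
\[
\frac{n^n}{n!}\QP(\rho)\geq1+\frac12\|X\|^2-\sum_{k\geq3}(eC_0\|X\|)^k .
\]
The series is at most $\|X\|^2/4$ when $\|X\|^2=\tr(\rho^2)-1$ is below a suitable absolute constant.
\end{proof}

\section{The three-dimensional case}\label{sec:three}

Let $n=3$ and $x=\|X\|$. By \eqref{eq:expansion} and \eqref{eq:low},
\begin{equation}\label{eq:three}
\frac92\QP(\rho)=1+\frac34x^2+\frac32\big(\tr X^3+\tr\widetilde X^3\big).
\end{equation}
For small $x$ we need an explicit bound on the cubic term.

\begin{lem}\label{lem:cubic}
One has $|\tr X^3+\tr\widetilde X^3|\le\frac{\sqrt5}{3}\,x^3$.
\end{lem}

\begin{proof}
By the singular value decomposition, $X=\sum_{i=1}^8x_iH_i\otimes H_i'$, where $x_i\ge0$, $\sum x_i^2=x^2$, and $(H_i)$, $(H_i')$ are orthonormal bases of the traceless Hermitian matrices. Let $d_{ijk}=\operatorname{Re}\tr(H_iH_jH_k)$, which is symmetric in the three indices, and define $d'_{ijk}$ similarly. Then
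\begin{equation}\label{eq:dd}
\tr X^3+\tr\widetilde X^3=2\sum_{i,j,k}x_ix_jx_k\,d_{ijk}d'_{ijk}.
\end{equation}
Set $m_{ik}=\sum_jd_{ijk}^2$. This is the squared norm of the traceless part of $H_i\circ H_k$, where $V\circ W=(VW+WV)/2$.

We first show that $m_{ik}\le1/6$. Traceless $3\times3$ matrices satisfy $\tr V^4=\frac12(\tr V^2)^2$. For $V,W$ traceless Hermitian of norm one, polarization gives
\[
4\tr(V^2W^2)+2\tr(VWVW)=1+2(\tr VW)^2 .
\]
Since $\tr(VWVW)\le\tr(V^2W^2)$,
\[
\|V\circ W\|^2=\frac{\tr(V^2W^2)+\tr(VWVW)}2\le\frac{1+2(\tr VW)^2}{6}.
\]
Removing the trace part subtracts $(\tr VW)^2/3$, which leaves at most $1/6$.

Next, $\sum_im_{ik}=5/6$. Indeed, if $w_1,w_2,w_3$ are the eigenvalues of $H_k$, the symmetric map $V\mapsto V\circ H_k$ on all Hermitian matrices has squared Hilbert--Schmidt norm $\sum_{a,b}(w_a+w_b)^2/4=3/2$. It sends $I/\sqrt3$ to $H_k/\sqrt3$, so its compression to the traceless matrices has squared norm $3/2-2/3$.

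It follows that $\sum_im_{ik}^2\le5/36$. Using $x_jx_k\le(x_j^2+x_k^2)/2$ and the Cauchy--Schwarz inequality,
\[
\sum_{i,j,k}x_ix_jx_k\,d_{ijk}^2\le\sum_kx_k^2\sum_ix_im_{ik}\le\frac{\sqrt5}6\,x^3 .
\]
The same bound holds for $d'$, and we conclude from \eqref{eq:dd} and $2|dd'|\le d^2+d'^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $x^2\le1/3$, then \eqref{eq:three} and Lemma \ref{lem:cubic} give
\[
\frac92\QP(\rho)\geq1+x^2\Big(\frac34-\frac{\sqrt5}{2\sqrt3}\Big)\geq1+\frac{x^2}{12}.
\]
Assume now $x^2\ge1/3$. Since $\rho\succeq0$, the Cauchy--Schwarz inequality yields
\[
\tr X^3+\frac{x^2}3=\tr(\rho X^2)\geq\frac{(\tr\rho X)^2}{\tr\rho}=\frac{x^4}3 .
\]
The same argument applies to $\widetilde X$, as $I/3+\widetilde X\succeq0$. By \eqref{eq:three},
\[
\frac92\QP(\rho)\geq1+x^2\Big(x^2-\frac14\Big)\geq1+\frac{x^2}{12}.\qedhere
\]
\end{proof}

\section{Comments on the remaining range}\label{sec:comments}

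By \eqref{eq:rep}, inequality \eqref{eq:conj} amounts to
\[
J(1)\geq\log\frac{n!\,e^n}{n^n}=\frac12\log(2\pi n)+o(1).
\]
Our proof of Theorem \ref{thm:main} gains only from the densities $s\le1/4$. For $\rho=I/n$, one has $q_k(\rho)=\binom nk^2k!/n^k$, and \eqref{eq:qklower} shows that
\[
J(k/n)\le1+\frac12\log\frac{n}{n-k+1}.
\]
The logarithm thus comes from the densities close to $1$. There, the two expectations in \eqref{eq:second} have to be compared with each other. For a deterministic projection $P$, the analogue for $Q$ of the variance bound in \eqref{eq:cov} would provide a comparison. But $P$ is random and correlated with $Q$, and we have not been able to control this dependence.

\section{Examples}\label{sec:examples}

We first compare Theorem \ref{thm:main} with \eqref{eq:AOG}. For $n\geq2$, consider the vectors
\[
\frac{(e_a+ze_b)\otimes(e_a-\bar ze_b)}{\sqrt{6(n-1)}},\qquad a<b,\quad z^3=1,
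\]
and let $\rho$ be the sum of the corresponding rank one operators. It is separable and doubly stochastic, and
\[
2(n-1)\rho=\sum_{a<b}(e_a\otimes e_a-e_b\otimes e_b)(e_a\otimes e_a-e_b\otimes e_b)^*+\sum_{a\neq b}e_ae_a^*\otimes e_be_b^* .
\]
Hence $\tr(\rho^2)=\frac{n(n+1)}{4(n-1)}>n/4$. Theorem \ref{thm:main} gives $\QP(\rho)\geq e^{-n+n/512}$, and thus \eqref{eq:conj} for large $n$.

Let $vv^*\otimes uu^*$ be a term in any decomposition of this operator, and let $\alpha=|v|^2|u|^2$. The vector $\sum e_a\otimes e_a$ lies in the kernel of $\rho$, so $\sum_av(a)u(a)=0$. No summand of a vanishing sum exceeds half the sum of the moduli, whence
\[
\sum_a|v(a)u(a)|^2\le\frac12\Big(\sum_a|v(a)u(a)|\Big)^2\le\frac\alpha2 .
\]
Compressing $vv^*\otimes uu^*\preceq\rho$ to the span of the $e_a\otimes e_b$ with $a\ne b$ then gives $\alpha\le1/(n-1)$. Therefore $\sum\alpha_i^2\le2$, and the bound \eqref{eq:AOG} is at most $e^{-n+2}$ for every decomposition. This is smaller than $n!/n^n$ as soon as $n\geq9$.

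\medskip
Two classical examples limit what can be improved. For $\rho=\sum_ae_ae_a^*\otimes e_ae_a^*$, one has $\QP(\rho)=1$ and $\tr(\rho^2)=n$, so the constant $1/128$ in Theorem \ref{thm:main} cannot be replaced by a number larger than $1$.

Let finally $\tau$ be the operator that exchanges the two factors of $\C^n\otimes\C^n$, and let $\rho=(I-\tau)/(n-1)$. This operator is doubly stochastic, with $\tr(\rho^2)=2n/(n-1)$. The operator $\tau^{\otimes n}$ acts as $(-1)^n$ on the range of $\rho^{\otimes n}$ and as $1$ on the range of $\cA_n\otimes\cA_n$. Thus $\QP(\rho)=0$ for odd $n\ge3$. Separability cannot be dropped from Theorem \ref{thm:main}, and the constant $c$ of Theorem \ref{thm:local} cannot exceed $1$.

\end{document}
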